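\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\GGamma}{\bar\Gamma}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Dimension of graphoids via a rational fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F\subset\IR(x_1,\dots,x_n)$ be an arbitrary family of rational functions. We give a short elementary proof that its graphoid $\GGamma(\F)$ has covering dimension $n$. For $n=2$ this is the main theorem of Banakh and Potyatynyk, and for $n\ge3$ it answers their question. The lower bound comes from the fact that a bounded rational map of $\IR^n$ has approximate fixed points, whatever its singularities are. This fact is deduced from the parity of the number of real roots of a real polynomial. We also give a short proof of the theorem of Banakh and Potyatynyk on the cohomological dimension of graphoids.
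\end{abstract}
\maketitle

\section{Introduction}

Let $\bar\IR=\IR\cup\{\infty\}$ be the projective line. A rational function $f\in\IR(x_1,\dots,x_n)$, written in lowest terms as $p_f/q_f$, is a continuous $\bar\IR$-valued function on the dense open set $\dom(f)=\{x\in\IR^n:p_f(x)^2+q_f(x)^2\ne0\}$. For a finite family $\E$ of such functions put $\dom(\E)=\IR^n\cap\bigcap_{f\in\E}\dom(f)$, and let $\GGamma(\E)$ be the closure of the graph
$$\Gamma(\E)=\big\{\big(x,(f(x))_{f\in\E}\big):x\in\dom(\E)\big\}$$
in the torus $\bar\IR^n\times\bar\IR^\E$. The {\em graphoid} of an arbitrary family $\F\subset\IR(x_1,\dots,x_n)$ is the compact Hausdorff space
$$\GGamma(\F)=\bigcap\big\{\pr_\E^{-1}(\GGamma(\E)):\E\subset\F\mbox{ is finite}\big\}\subset\bar\IR^n\times\bar\IR^\F,$$
where $\pr_\E:\bar\IR^n\times\bar\IR^\F\to\bar\IR^n\times\bar\IR^\E$ forgets the coordinates outside $\E$. This is the definition of Banakh and Potyatynyk \cite{BP}, in the form given to it in \cite{BKKMP}. For countable $\F$ the graphoid is just the closure of the graph of $\F$. Motivated by spaces of real places, Banakh and Potyatynyk raised the following question.

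\begin{problem}[{\cite[Problem 1.1]{BP}}]
Is the covering dimension of $\GGamma(\F)$ equal to $n$ for every $\F\subset\IR(x_1,\dots,x_n)$?
\end{problem}

Their main result \cite[Theorem 1.2]{BP} is the affirmative answer for $n=2$. Its proof resolves each singular point by means of Puiseux branches, shows by a long combinatorial argument that certain maps of circles have even degree, and then passes to inverse limits. We know of no other proof in the literature, and of no treatment of $n\ge3$. The proof given here does not look at the singular points at all, and it is the same for every $n$.

\begin{theorem}\label{main1}
For every $n\ge1$ and every family $\F\subset\IR(x_1,\dots,x_n)$ we have $\dim\GGamma(\F)=n$.
\end{theorem}

By the Stone--Weierstrass Theorem, continuous maps on a graphoid can be approximated by bounded rational maps. The inequality $\dim\le n$ then follows from the algebraic dependence of any $n+1$ rational functions. The inequality $\dim\ge n$ follows from an approximate fixed point theorem for bounded rational maps, Theorem~\ref{fix}. Besides Stone--Weierstrass, we need only the theorems on inverse functions, on primitive elements and on Tietze extension, and the description of dimension by maps into spheres.

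Several ingredients have a history. That the lower bound is a matter of parity was discovered in \cite{BP}, where the parity comes from pairs of conjugate branches of a curve. Proving topological theorems by polynomial approximation and odd-degree algebra is a classical method, best known for the Borsuk--Ulam Theorem; see \cite{Beh}, \cite{Kne}, the exposition \cite{GPV}, and also \cite[\S3]{Kam} for Brouwer's theorem. Lemma~\ref{parity} is a form of the standard fact that a real map of odd degree is generically onto (compare \cite{BS}). It is an elementary substitute for the mod~2 fundamental class of Borel and Haefliger \cite{BH}, which we do not use. The deformation $x-tr(x)$ is familiar from the analytic proofs of Milnor \cite{Mil} and Rogers \cite{Rog}. Bounding dimension by unstable values \cite[Ch.~VI]{HW} and by coincidence points \cite{Hol} is classical as well. Our contribution is to combine these ideas so that points of indeterminacy cause no trouble.

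Theorem~\ref{main1} has a consequence for spaces $M(\cdot)$ of $\IR$-places. Combined with the reduction to graphoids in \cite[Corollary 3.3]{BKKMP}, it gives $\dim M(K(x_1,\dots,x_n))\ge n$ for each subfield $K\subset\IR$, with equality if all orders on $K$ are Archimedean. This is Conjecture~1.2 of \cite{BKKMP}.

For completeness we also reprove the second result of \cite{BP}. Here $\dim_G X$ is the least $k$ such that every map from a closed subset of $X$ to the Eilenberg--MacLane complex $K(G,k)$ extends over $X$.

\begin{theorem}[{\cite[Theorem 1.3]{BP}}]\label{main2}
Let $D$ be dense in $\IR^2$, and let $\F\subset\IR(x,y)$ contain $\frac{x-a}{y-b}$ for all $(a,b)\in D$. Then $\dim_\IZ\GGamma(\F)=2$, while $\dim_G\GGamma(\F)=1$ for each abelian group $G$ with $G=2G\ne0$.
\end{theorem}

Section~\ref{s:prel} contains the approximation and parity lemmas, and Section~\ref{s:fix} the fixed point theorem. Theorem~\ref{main1} is proved in Section~\ref{s:t1}. Theorem~\ref{main2} is proved in Section~\ref{s:t2}, the only place where cohomology is used.

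\section{Preliminaries}\label{s:prel}

\subsection{Notation and Terminology}
We write $\|\cdot\|$ for the Euclidean norm, $S^k$ for the unit sphere of $\IR^{k+1}$, and $\pi$ for the projection of a graphoid to $\bar\IR^n$.

A {\em rational map} is a map $r:U\to\IR^m$ defined on a set $U=\{x\in\IR^n:q(x)\ne0\}$, where $q$ is a non-zero real polynomial, whose components belong to the ring $\IR[x_1,\dots,x_n,1/q]$. Nothing is assumed about limits of $r$ at the zeros of $q$.

From Dimension Theory we use one fact \cite[3.2.10]{Eng}: a compact Hausdorff space $X$ has $\dim X\le k$ if and only if each continuous map from a closed subset of $X$ to $S^k$ extends continuously over $X$.

\subsection{Rational approximation on graphoids}
Fix a family $\F\subset\IR(x_1,\dots,x_n)$ and put $X=\GGamma(\F)$.

\begin{lemma}\label{onto}
$\pr_\E(X)=\GGamma(\E)$ for each finite $\E\subset\F$.
\end{lemma}

\begin{proof}
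If $\E'\supset\E$ is finite, then $\dom(\E')$ is dense in $\dom(\E)$, so $\Gamma(\E')$ projects onto a dense subset of $\Gamma(\E)$. By compactness, $\GGamma(\E')$ projects onto $\GGamma(\E)$. Thus for $\eta\in\GGamma(\E)$ the compact sets $\pr_\E^{-1}(\eta)\cap\pr_{\E'}^{-1}(\GGamma(\E'))$, where $\E\subset\E'\subset\F$ and $\E'$ is finite, are non-empty and decrease as $\E'$ grows. Any point of their intersection lies in $X$ and projects to $\eta$.
\end{proof}

\begin{lemma}\label{approx}
For each continuous map $u:X\to\IR^m$ and each $\e>0$ there are a continuous map $v:X\to\IR^m$ and a bounded rational map $r:U\to\IR^m$, $U\subset\IR^n$, such that
\begin{enumerate}
\item $\|u(\xi)-v(\xi)\|<\e$ for all $\xi\in X$;
\item $\{(\pi(\xi),v(\xi)):\xi\in X\}$ is the closure of the graph of $r$ in $\bar\IR^n\times\IR^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $c(t)=\frac1{1+t^2}$ and $s(t)=\frac t{1+t^2}$, extended by $c(\infty)=s(\infty)=0$, are continuous on $\bar\IR$ and separate its points. So their compositions with the coordinates of $\bar\IR^n\times\bar\IR^\F$ separate the points of $X$. By the Stone--Weierstrass Theorem, (1) holds for some map $v$ whose components are polynomials in these compositions. Only finitely many coordinates occur, so $v=\tilde v\circ\pr_\E$ for a finite $\E\subset\F$ and a map $\tilde v:\bar\IR^n\times\bar\IR^\E\to\IR^m$ given by the same polynomials.

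Define $r(x)=\tilde v\big(x,(f(x))_{f\in\E}\big)$ on $U=\dom(\E)$. This map is bounded because $\tilde v$ is. Since
$$c\circ f=\frac{q_f^2}{p_f^2+q_f^2}\quad\mbox{and}\quad s\circ f=\frac{p_fq_f}{p_f^2+q_f^2},$$
it is a rational map, with $q=\prod_{i=1}^n(1+x_i^2)\prod_{f\in\E}(p_f^2+q_f^2)$. The continuous map $(\pi,\tilde v)$ sends $\Gamma(\E)$ onto the graph of $r$, and hence sends the compact set $\GGamma(\E)$ onto the closure of that graph. Now (2) follows from Lemma~\ref{onto}.
\end{proof}

\subsection{Parity of fibers}

\begin{lemma}\label{parity}
Let $g:U\to\IR^m$ be a rational map with $U\subset\IR^m$. If each point of some non-empty open set $W\subset\IR^m$ has exactly one preimage under $g$, then $g(U)$ is dense in $\IR^m$.
\end{lemma}

\begin{proof}
Let $U=\{z\in\IR^m:q(z)\ne0\}$ and $B=\IR[z_1,\dots,z_m,1/q]$. No non-zero polynomial vanishes on $g(U)\supset W$, so the components $g_1,\dots,g_m$ are algebraically independent. We may therefore regard $A=\IR[g_1,\dots,g_m]\subset B$ as the ring of polynomials on the target space. The fields of fractions $K\subset L$ of $A\subset B$ both have transcendence degree $m$, so $L$ is a finite extension of $K$. Consequently
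$$L=K[z_1,\dots,z_m,1/q]=K[\theta]$$
for a primitive element $\theta$. Let $P\in K[T]$ be the monic minimal polynomial of $\theta$, and let $d$ be its degree.

Express $\theta$ as a polynomial over $K$ in $z_1,\dots,z_m,1/q$, and express each of $z_1,\dots,z_m,1/q$ as a polynomial over $K$ in $\theta$. Let $\Delta\in A\setminus\{0\}$ be a common denominator for the coefficients of these expressions, the coefficients of $P$, and the inverse of the discriminant of $P$. With $A'=A[1/\Delta]$ we get
$$B[1/\Delta]=A'[\theta]\cong A'[T]/(P),$$
where the last isomorphism follows by division by the monic polynomial $P$.

Take $y\in\IR^m$ with $\Delta(y)\ne0$. Points of $U$ are the same as $\IR$-algebra homomorphisms $B\to\IR$. So points of $g^{-1}(y)$ are the same as homomorphisms $B[1/\Delta]\to\IR$ extending the evaluation $A'\to\IR$ at $y$. By the displayed isomorphism, they correspond bijectively to the real roots of the polynomial $P_y\in\IR[T]$ obtained by evaluating the coefficients of $P$ at $y$. This polynomial has degree $d$ and non-zero discriminant, and its non-real roots come in conjugate pairs. Hence
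$$|g^{-1}(y)|\equiv d\pmod 2\quad\mbox{whenever }\Delta(y)\ne0.$$
Choosing such a $y$ in $W$, we see that $d$ is odd. Therefore $g(U)$ contains the dense set $\{y:\Delta(y)\ne0\}$.
\end{proof}

\section{Approximate fixed points of bounded rational maps}\label{s:fix}

\begin{theorem}\label{fix}
Each bounded rational map $r:U\to\IR^n$ with $U\subset\IR^n$ satisfies
$$\inf_{x\in U}\|x-r(x)\|=0.$$
\end{theorem}

\begin{proof}
Let $\|r\|\le M$ on $U$, and consider the rational map
$$g:U\times\IR\to\IR^n\times\IR,\qquad g(x,t)=(x-t\,r(x),\,t).$$
Fix $a\in U$. The map $g$ fixes the point $(a,0)$ and has Jacobian determinant $1$ there. So it maps some neighborhood $V$ of $(a,0)$ bijectively onto a neighborhood of $(a,0)$. Moreover, if $g(x,t)=(y,t)$, then
$$\|x-a\|\le\|y-a\|+M|t|.$$
Hence for $(y,t)$ close enough to $(a,0)$ {\em all} preimages of $(y,t)$ lie in $V$, and so there is exactly one of them.

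By Lemma~\ref{parity}, the image of $g$ is dense. In particular, $g(x_k,t_k)\to(0,1)$ for some sequence of points $(x_k,t_k)\in U\times\IR$, and then
$$\|x_k-r(x_k)\|\le\|x_k-t_kr(x_k)\|+M|t_k-1|\to0.\qedhere$$
\end{proof}

The maps $-x/\|x\|^2$ and $-x/\|x\|$ on $\IR^n\setminus\{0\}$ show that neither boundedness nor rationality can be omitted.

\section{Proof of Theorem~\ref{main1}}\label{s:t1}

Let $\F\subset\IR(x_1,\dots,x_n)$ be any family and $X=\GGamma(\F)$. We prove the two inequalities separately.

\begin{lemma}
$\dim X\le n$.
\end{lemma}

\begin{proof}
Take a continuous map from a closed set $A\subset X$ to $S^n$, and extend it by the Tietze Theorem to a continuous map $u:X\to\IR^{n+1}$. Let $v$ and $r$ be given by Lemma~\ref{approx} for $\e=\frac14$. The $n+1$ components of $r$ are algebraically dependent, so some non-zero polynomial vanishes on $r(U)$. By Lemma~\ref{approx}(2) it vanishes on $v(X)$. Thus there is a point $y\in\IR^{n+1}\setminus v(X)$ with $\|y\|<\frac14$. The map $w=v-y$ has no zeros and satisfies $\|w-u\|<\frac12$.

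Choose a continuous function $\lambda:X\to[0,1]$ equal to $1$ on $A$ and to $0$ on the closed set where $\|u\|\le\frac12$. Put $h=\lambda u+(1-\lambda)w$. Where $\|u\|\le\frac12$ we have $h=w\ne0$, and elsewhere $\|h-u\|<\frac12<\|u\|$. So $h$ has no zeros, and $h/\|h\|:X\to S^n$ extends $u|A$.
\end{proof}

\begin{lemma}
$\dim X\ge n$.
\end{lemma}

\begin{proof}
Suppose that $\dim X\le n-1$. Then the map $-\pi:\pi^{-1}(S^{n-1})\to S^{n-1}$ extends to a continuous map $u:X\to S^{n-1}$. Note that $u(\xi)\ne\pi(\xi)$ for all $\xi\in X$: equality would force $\pi(\xi)\in S^{n-1}$, and then $u(\xi)=-\pi(\xi)$.

So the function $\|\pi-u\|$ has a positive lower bound on the compact set $\pi^{-1}(\{x\in\IR^n:\|x\|\le2\})$. On the rest of $\pi^{-1}(\IR^n)$ it exceeds $1$. Hence there is $\e>0$ such that
$$\|\pi(\xi)-u(\xi)\|\ge2\e\quad\mbox{for all }\xi\in\pi^{-1}(\IR^n).$$
Let $v$ and $r:U\to\IR^n$ be given by Lemma~\ref{approx} for this $\e$. For each $x\in U$ there is $\xi\in X$ with $\pi(\xi)=x$ and $v(\xi)=r(x)$, and therefore
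$$\|x-r(x)\|\ge\|\pi(\xi)-u(\xi)\|-\|u(\xi)-v(\xi)\|>\e.$$
This contradicts Theorem~\ref{fix}.
\end{proof}

The proof of Theorem~\ref{main1} is complete.

\section{Proof of Theorem~\ref{main2}}\label{s:t2}

As in \cite[\S7]{BP}, the reason for this theorem is that the function $\frac{x-a}{y-b}$ turns a disk into a M\"obius band. We express this idea in \v Cech cohomology, using the following standard facts about compact Hausdorff pairs $(X,A)$; see \cite[Ch.~6]{Spa} and \cite{Kuz}.
\begin{itemize}
\item $H^k(X,A;G)$ is naturally isomorphic to the compactly supported group $H^k_c(X\setminus A;G)$, and it vanishes for $k>\dim X$.
\item \v Cech cohomology turns inverse limits of compact pairs into direct limits.
\item If $H^{k+1}(X,A;G)=0$ for all closed $A\subset X$, then $\dim_GX\le k$.
\end{itemize}

Let $\F$ and $D$ be as in Theorem~\ref{main2}, and put $X=\GGamma(\F)$. By Theorem~\ref{main1}, $\dim X=2$. In particular $X$ has a connected subset with more than one point. For $G\ne0$, an injective map from two points of this subset to the discrete space $G=K(G,0)$ does not extend over $X$, so $\dim_GX\ge1$. Since $K(\IZ,1)=S^1$ and $\dim X>1$, we have $\dim_\IZ X\ge2$, and equality holds because $H^3(X,A;\IZ)=0$ for all closed $A$. It remains to prove the following lemma.

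\begin{lemma}
If $G=2G$, then $H^2(X,A;G)=0$ for each closed $A\subset X$.
\end{lemma}

\begin{proof}
We omit $G$ from the notation. For finite $\E\subset\F$ put $X_\E=\GGamma(\E)$ and $A_\E=\pr_\E(A)$. The pair $(X,A)$ is the inverse limit of the pairs $(X_\E,A_\E)$. So it suffices to fix $\E$ and to show that $\pr_\E^*:H^2(X_\E,A_\E)\to H^2(X,A)$ is zero.

The graph $\Gamma(\E)$ is the part of $X_\E$ lying over $\dom(\E)$, and thus is open in $X_\E$. If we embed $\bar\IR$ in the plane by the map $(c,s)$ from the proof of Lemma~\ref{approx}, then $\Gamma(\E)$ becomes a semialgebraic set of dimension $2$. For a non-empty semialgebraic set $S$ one has $\dim(\bar S\setminus S)<\dim S$ by \cite[2.8.13]{BCR}. Hence the compact semialgebraic set $Z=X_\E\setminus\Gamma(\E)$ is a polyhedron of dimension at most $1$. Put $V=\Gamma(\E)\setminus A_\E$. The exact sequence
$$H^2_c(V)\to H^2(X_\E,A_\E)\to H^2(Z,Z\cap A_\E)=0$$
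shows that the first arrow is onto.

Identify $V$ with the open subset $\pi(V)$ of the plane. By Poincar\'e duality, $H^2_c(V)\cong H_0(V)$ is generated by the images of the groups $H^2_c(B)$, where $B\subset V$ is an open disk centered at a point $(a,b)\in D$; indeed, each component of $V$ contains such a disk. So it is enough to show that for each such disk the map of pairs $(X,A)\to(X_\E,X_\E\setminus B)$ induces zero on $H^2$.

Let $\E'=\E\cup\{\frac{x-a}{y-b}\}$, and let $B'$ be the preimage of $B$ in $X_{\E'}$. Our map factors as
$$(X,A)\to(X_{\E'},X_{\E'}\setminus B')\to(X_\E,X_\E\setminus B).$$
The functions of $\E$ are continuous on $B$. So $B'$ is homeomorphic to the space of pairs $(z,\ell)$, where $z\in B$ and $\ell$ is a line containing $z$ and $(a,b)$. This is an open M\"obius band, whose one-point compactification is $\IR P^2$. Thus the middle pair has second cohomology group $H^2_c(B')=H^2(\IR P^2)=G/2G=0$.
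\end{proof}

\section{An Open Problem}

Theorem~\ref{main1} holds for any number of variables, whereas Theorem~\ref{main2} concerns two. This suggests the following question.

\begin{problem}
For $n\ge3$ and a non-trivial abelian group $G=2G$, what is the cohomological dimension $\dim_G\GGamma(\IR(x_1,\dots,x_n))$?
\end{problem}

\end{document}
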